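\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={6in,9in},centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\title{One atom per center leaf: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homburg found open sets of ergodic, volume preserving, partially hyperbolic diffeomorphisms of the three dimensional torus for which volume has a single atom on almost every center circle. We give a short proof of this theorem. Sliding along strong unstable leaves takes atoms to atoms. If there were two atoms on a circle, the same lemma that proves ergodicity would slide them to a pair of asymptotic atoms, and Poincar\'e recurrence forbids such pairs. The proof also removes the ergodicity and eigenvalue assumptions from Homburg's criterion for circle bundles.
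\\

\noindent MSC 37C05, 37D30
\end{abstract}

\maketitle

\section{Introduction}

Fix a hyperbolic matrix $A\in \operatorname{GL}(2,\mathbb{Z})$ and write points of $\T^3=\T^2\times\T$ as $(w,z)$ with $w=(x,y)$. This note is about volume preserving diffeomorphisms close to
\begin{align}\label{e:product}
(w,z)&\mapsto (Aw,z).
\end{align}

Each of them has an invariant center foliation by circles \cite{HPS}. Shub \& Wilkinson \cite{SW} discovered open sets of such maps that are ergodic and have a nonzero center Lyapunov exponent. Ruelle \& Wilkinson \cite{RW} then proved that for these maps the conditional measures of volume on center circles consist of finitely many atoms of equal mass. Their argument does not determine the number of atoms. Homburg showed that this number can robustly be one, and our aim is a simpler proof of his result.

\begin{Theorem}[{\cite[Theorem 1.2]{H}}]\label{t:open}
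Every $C^1$ neighborhood of \eqref{e:product} contains a nonempty $C^1$ open set $\mathcal U$ of volume preserving diffeomorphisms such that, for every $C^2$ diffeomorphism $F\in\mathcal U$,
\begin{enumerate}[label=(\roman*)]
\item volume is ergodic;
\item $F$ has an invariant center foliation by $C^2$ circles, and the Lyapunov exponent along it equals a constant $\lambda^c<0$ almost everywhere;
\item the disintegrations of volume along center leaves are delta measures. In particular, some invariant set of full volume meets almost every center leaf in exactly one point.
\end{enumerate}
One can choose $\mathcal U$ to contain a smooth map as $C^\infty$ close to \eqref{e:product} as desired.
\end{Theorem}

The set $\mathcal U$ will be a neighborhood of a map of the type introduced by Shub \& Wilkinson. Put $B=A^{-1}$ and let $e=(e_1,e_2)$ be an eigenvector of $B$ with eigenvalue $\beta$, $|\beta|>1$. Its slope is irrational, so $e_1\neq0$. Let $L(w)$ be the first coordinate of $Bw-w$. Take a smooth function $\varphi:\T^2\to\R$ with $\varphi(0)=0$ and with a nonzero sum over some periodic orbit of $B$; the function $1-\cos(2\pi y)$ always qualifies. Let $F_{a,b}=(j\circ h)^{-1}$, where
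\begin{align}
\nonumber h(w,z)&=(Bw,\; z+L(w)+b\,\varphi(w)),\\
\label{e:family} j(w,z)&=(w+a\cos(2\pi z)\,e,\; z).
\end{align}
These maps preserve volume, and replacing the coordinate $z$ by $z-x$ turns $F_{0,0}$ into \eqref{e:product}.

\begin{Theorem}\label{t:family}
Every neighborhood of $(0,0)$ contains a nonempty open set of parameters $(a,b)$ for which $F_{a,b}$ has properties (i)--(iii) of Theorem~\ref{t:open}.
\end{Theorem}

The family in \cite{RW,H} has $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, $e=(1+\sqrt5,2)$ and $\varphi=\sin(2\pi y)$. This $\varphi$ has sum $2$ over the periodic orbit $(0,\frac14)$, $(\frac14,\frac14)$, $(\frac34,\frac12)$. So Theorem~\ref{t:family} contains \cite[Theorem 1.3]{H}, which provides a parameter set of positive measure.

Both theorems come from a criterion for circle bundles. Let $M$ be a closed connected three dimensional manifold with a smooth probability measure $m$. Let $F$ be a partially hyperbolic diffeomorphism of $M$, with invariant line bundles $E^s,E^c,E^u$. We call $F$ \emph{fibered} if there is a topological circle bundle $\Pi:M\to\T^2$, whose fibers form a foliation tangent to $E^c$, such that $\Pi\circ F=A\circ\Pi$ for a hyperbolic automorphism $A$. The fibers are the center leaves. A circle diffeomorphism is \emph{north-south} if it has a hyperbolic attracting fixed point $P$, a hyperbolic repelling fixed point $Q$, and all points other than $Q$ converge to $P$.

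\begin{Theorem}\label{t:general}
Let $F_0$ be a fibered diffeomorphism that preserves $m$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\int\ln\|DF_0|_{E^c}\|\,dm<0$;
\item some iterate $F_0^\kappa$, $\kappa\ge1$, fixes a center leaf and is north-south on it;
\item the strong unstable leaf through the attracting point $P$ of this circle is dense in $M$.
\end{enumerate}
Then every $C^2$ diffeomorphism that preserves $m$ and is sufficiently $C^1$ close to $F_0$ is ergodic, has a negative center exponent, and has delta measures as disintegrations of $m$ along center leaves.
\end{Theorem}

Anosov diffeomorphisms of $\T^2$ are conjugate to automorphisms \cite{Fr}, so a linear base is no restriction. The criterion in \cite[Theorem 1.4]{H} concerns a single map. It further assumes ergodicity, density of all strong unstable leaves, and an inequality between eigenvalues at $P$ and $Q$. Ergodicity and a negative exponent alone do not suffice: Katok observed that a rotational symmetry of the circles forces several atoms, see \cite{RW}.

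The proof in \cite{H} passes to a noninvertible factor by means of a Markov partition, and recovers the conditional measures as limits of pushforwards. It controls these limits through volume estimates in linearizing charts at $P$ and $Q$, combined with Pesin theory. The open set is built from blenders and a connecting lemma. We need none of these tools, and we do not use a stable ergodicity theorem or the theorem of \cite{RW}. Beyond textbook material we quote only the facts on invariant foliations listed as (F1), (F2) below.

Here is the argument in outline. Take two typical points on one center circle and slide them together along their strong unstable leaves. They reach the stable manifold of $P$, so under iteration both leaves come to follow the dense leaf through $P$. That leaf crosses a family of uniformly contracted center stable discs. Hence the two points become asymptotic for a set of positions of positive length. Applied to one point, this is the Hopf argument for ergodicity. Applied to two distinct atoms it gives a contradiction, because atoms slide to atoms and distinct atoms are not asymptotic.

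Several ingredients are borrowed. The fixed points of $F_{a,b}$ and the use of a periodic circle with irrational rotation number are from \cite{H}. The second order expansion of the exponent is the method of \cite{SW}. Obtaining robustness from contracted discs of uniform size and $\varepsilon$-density is an idea of Burns, Dolgopyat \& Pesin \cite{BDP}. Viana \& Yang \cite{VY} used the attracting points on a Morse-Smale center leaf to count physical measures, much as we use $P$ to count atoms. Lemma~\ref{l:length} is an easy case of Pesin's absolute continuity theorem \cite{P}. That atoms slide to atoms is a case of the invariance principle of Ledrappier \cite{L} and Avila \& Viana \cite{AV}. Finiteness of the number of atoms is due to \cite{RW}, and for random maps to Le Jan \cite{LJ}. The cases we need have short proofs, which are included.

\section{Proofs of the theorems on single atoms}

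For a fibered diffeomorphism $F$, the strong stable, center and strong unstable leaves through $p$ are denoted by $W^s(p)$, $W^c(p)$, $W^u(p)$. We call $p$ and $q$ \emph{asymptotic} if $d(F^np,F^nq)\to0$ as $n\to+\infty$. We rely on the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item (\cite{HPS}; see \cite{BB} for coherence and plaque expansivity on general circle bundles.) There is an invariant foliation $W^{sc}$ tangent to $E^{sc}=E^s\oplus E^c$ and subfoliated by $W^s$ and $W^c$. Being fibered is a $C^1$ open property. The map $\Pi$ and the invariant bundles depend continuously on $F$. So do compact pieces of strong leaves and periodic center leaves, in the $C^1$ topology. Near \eqref{e:product}, the center leaves of a $C^2$ diffeomorphism are $C^2$.
\item (\cite{BP,PS}.) If $F$ is $C^2$, then $E^u$ is H\"older continuous and $W^u$ is absolutely continuous. In particular, a Borel set is $m$-null if and only if it meets $W^u(p)$ in zero length for $m$-almost all $p$. Also, the strong unstable leaves through a zero area subset of a transversal form an $m$-null set.
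\end{enumerate}

Write $W^{sc}_r(p)$ for the open disc of radius $r$ about $p$ in the leaf metric of $W^{sc}(p)$. Since $\Pi$ is locally trivial and $M$ is compact, points of one fiber that are close in $M$ are also close along that fiber.

The map $\Pi$ sends $W^u(p)$ homeomorphically onto the unstable line of $A$ through $\Pi p$. Indeed, the image lies in this line by uniform continuity of $\Pi$. Short strong unstable arcs meet each fiber at most once, which gives injectivity by backward iteration. By compactness the image contains a segment of fixed radius about $\Pi p$, which gives surjectivity by forward iteration. The same holds for $W^s$, and it follows that the leaves of $W^{sc}$ are the preimages of the stable lines.

Let $Av=\lambda v$ with $v\ne0$ and $|\lambda|>1$. Define $u_tp$ to be the point of $W^u(p)$ over $\Pi p+tv$. Then $u_t$ is a continuous flow along strong unstable leaves. It permutes the center leaves, permutes the center stable leaves, and satisfies
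\begin{align}\label{e:flow}
F\circ u_t&=u_{\lambda t}\circ F.
\end{align}

Our first lemma, together with (F1), reduces Theorems~\ref{t:open} and \ref{t:family} to Theorem~\ref{t:general}.

\begin{Lemma}\label{l:family}
There are parameters $(a,b)$ arbitrarily close to $(0,0)$ for which $F_{a,b}$ satisfies (a), (b), (c) of Theorem~\ref{t:general}.
\end{Lemma}

\begin{proof}
Put $\chi(z)=-2\pi\sin(2\pi z)$ and $\gamma(w)=(\beta-1)e_1+b\,\partial_e\varphi(w)$. The plane field $E$ spanned by $(e,0)$ and $(0,1)$ is invariant under $Dh$ and $Dj$. In this basis,
\[
Dh|_E=\begin{pmatrix}\beta&0\\ \gamma&1\end{pmatrix},\qquad
Dj|_E=\begin{pmatrix}1&a\chi\\0&1\end{pmatrix}.
\]
For small parameters, $E$ is therefore the center unstable bundle of both $j\circ h$ and $h\circ j$. We show that (a) and (b) hold for all small $(a,b)$ with $a\ne0$, and then select parameters for (c).

\smallskip
\noindent\emph{Property (a).} We work with $g=h\circ j$, which is conjugate to $F_{a,b}^{-1}$ by the volume preserving map $j$. Below, $o(1)$ denotes terms that tend to zero uniformly as $(a,b)\to(0,0)$. The strong unstable bundle of $g$ is spanned by $(e,\theta)$ for a continuous function $\theta=e_1+o(1)$. Invariance of this bundle reads
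\[
Dg\,(e,\theta)=\beta(1+a\chi\theta)\,(e,\theta\circ g),\qquad
\beta\,\theta\circ g=\gamma\circ j+\frac{\theta}{1+a\chi\theta}.
\]
As $\det Dg|_E=\beta$, the integral in (a) for $F_{a,b}$ equals $\int\ln(1+a\chi\theta)\,dm$.

The function $\theta_0(w)=\sum_{n\ge1}\beta^{-n}\gamma(B^{-n}w)$ solves $\beta\,\theta_0\circ h=\gamma+\theta_0$. Termwise differentiation gives $\partial_e\theta_0=O(b)$, so that $\theta_0\circ j-\theta_0=O(ab)$. Thus $\eta=\theta-\theta_0$ satisfies $\beta\,\eta\circ g=\eta-a(e_1^2\chi+o(1))$, and iteration yields
\[
\eta=-a\Big(e_1^2\sum_{n\ge1}\beta^{-n}\chi\circ g^{-n}+o(1)\Big).
\]
For $a=b=0$ and $n\ge1$, the map $g^{-n}$ adds to $z$ a nonzero integer linear form in $w$, namely the first coordinate of $B^{-n}w-w$. Hence $\int\chi\cdot(\chi\circ g^{-n})\,dm\to0$ as $(a,b)\to(0,0)$, for each $n\geq 1$. Also $\int\chi\theta_0\,dm=0$, since $\theta_0$ does not depend on $z$. Therefore $\int\chi\theta\,dm=a\cdot o(1)$, and
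\[
\int\ln(1+a\chi\theta)\,dm=a\!\int\chi\theta\,dm-\frac{a^2}{2}\!\int\chi^2\theta^2\,dm+O(a^3)=-a^2\big(\pi^2e_1^2+o(1)\big)<0 .
\]

\smallskip
\noindent\emph{Property (b).} A point $(w,z)$ with $w$ near $0$ is fixed by $j\circ h$ exactly when
\[
w=\tau e,\qquad (1-\beta)\tau=a\cos(2\pi z),\qquad (\beta-1)e_1\tau+b\,\varphi(\tau e)=0 .
\]
Since $\varphi(0)=0$, the last equation forces $\tau=0$ if $b$ is small. This leaves the two points $(0,\pm\frac14)$. The map $\Pi$ is close to $(w,z)\mapsto w$, and $0$ is an isolated fixed point of $A$. So these two points are precisely the fixed points on the invariant circle $\Pi^{-1}(0)$. At both of them, $\det(D(j\circ h)|_E-I)=-a\chi\gamma\neq0$. The map on this circle thus preserves orientation and has exactly two fixed points, both hyperbolic. It is north-south.

\smallskip
\noindent\emph{Property (c).} Let $w_0$ have period $n$ under $B$, with $c=\sum_{i=0}^{n-1}\varphi(B^iw_0)\ne0$. The rotation number $\rho(a,b)$ of $(j\circ h)^n$ on $C=\Pi^{-1}(w_0)$ is continuous in $(a,b)$, and $\rho(0,b)=bc \bmod 1$. Fix a small $b_0>0$. For all sufficiently small $a\neq0$ we have $\rho(a,0)\ne\rho(a,b_0)$, so $\rho(a,b)$ is irrational for some $b\in[0,b_0]$. By Denjoy's theorem, every orbit of the return map is then dense in $C$.

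The closure of $W^u(P)$ is compact, is invariant under $F_{a,b}$ and $u_t$, and projects onto $\T^2$. It meets $C$, so it contains $C$. It therefore contains the dense set $\bigcup_tu_tC=\Pi^{-1}(w_0+\R v)$.
\end{proof}

We turn to Theorem~\ref{t:general}, and first replace its assumptions by robust ones. For a fibered diffeomorphism $F$ that preserves $m$, put $J(p)=\ln\|DF|_{E^{sc}(p)}\|$. Consider the following conditions, with constants $\alpha,r>0$.
\begin{enumerate}[label=(H\arabic*)]
\item $\int J\,dm<-2\alpha$, and $|J(p)-J(q)|<\alpha$ whenever $d(p,q)\le r$.
\item $F$ fixes a center leaf and is north-south on it, with attracting point $P$ and repelling point $Q$.
\item $W^u(P)$ meets $W^{sc}_r(p)$ for every $p\in M$.
\end{enumerate}

\begin{Lemma}\label{l:robust}
Let $F_0$ be as in Theorem~\ref{t:general}. There are $N\ge1$ and $\alpha,r>0$ such that $F^N$ satisfies (H1)--(H3) for all $m$-preserving $F$ that are $C^1$ close to $F_0$.
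\end{Lemma}

\begin{proof}
By domination, $\|DF_0^N|_{E^{sc}}\|\le \mathrm{const}\cdot\|DF_0^N|_{E^c}\|$ uniformly in $N$. So (a) gives $\int\ln\|DF_0^N|_{E^{sc}}\|\,dm<0$ for a large multiple $N$ of $\kappa$. Then $F_0^N$ satisfies (H2), and satisfies (H1) for suitable $\alpha,r$. Both conditions are open by (F1).

By uniform transversality of $E^u$ and $E^{sc}$ there is $\varepsilon>0$ such that, for all $F$ near $F_0$, the leaf $W^u(q)$ meets $W^{sc}_r(p)$ whenever $d(p,q)<\varepsilon$. For $F_0$, some compact arc of $W^u(P)$ is $\varepsilon/2$-dense. Its continuation for nearby $F$ is $\varepsilon$-dense, which gives (H3).
\end{proof}

The conclusions of Theorem~\ref{t:general} pass from $F^N$ to $F$. \emph{From now on $F$ is a fibered $C^2$ diffeomorphism that preserves $m$ and satisfies (H1)--(H3).} Define the closed set
\[
\Lambda=\Big\{p\in M:\ \sum_{i=0}^{n-1}J(F^ip)\le-2\alpha n\ \text{ for all }n\ge1\Big\}.
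\]

\begin{Lemma}\label{l:contract}
We have $m(\Lambda)>0$. For $p\in\Lambda$, $q\in W^{sc}_r(p)$ and $n\ge0$,
\begin{align}\label{e:contract}
d(F^np,F^nq)&\le re^{-\alpha n}.
\end{align}
\end{Lemma}

\begin{proof}
By (H1) and Birkhoff's theorem, the sums $\sum_{i=0}^{n-1}(J(F^ip)+2\alpha)$ tend to $-\infty$ for $p$ in a set of positive measure. If the sum is maximal at time $n\ge0$, then $F^np\in\Lambda$. Hence $m(\Lambda)>0$.

Join $p\in\Lambda$ to $q$ by a path in $W^{sc}(p)$ of length less than $r$. Suppose its images under $F^i$, $0\le i<n$, all have length less than $r$. By (H1), its image under $F^n$ then has length less than $r\exp\sum_{i=0}^{n-1}(J(F^ip)+\alpha)\le re^{-\alpha n}$. Induction gives \eqref{e:contract}.
\end{proof}

For $p\in M$ and a Borel set $T\subset\R$, let $\ell_p(T)$ be the length of $\{u_tp:t\in T\}$ in $W^u(p)$. This defines a locally finite measure $\ell_p$ on $\R$.

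\begin{Lemma}\label{l:length}
Let $o,p\in M$ and let $T\subset\R$ be compact. Suppose that $u_to\in\Lambda$ and $u_tp\in W^{sc}_r(u_to)$ for all $t\in T$. If $\ell_o(T)>0$, then $\ell_p(T)>0$.
\end{Lemma}

\begin{proof}
Let $I_n(t)$ be the open interval of radius $|\lambda|^{-n}$ about $t$. By \eqref{e:flow}, for any $q\in M$ the map $F^n$ takes the arc $\{u_\tau q:\tau\in I_n(t)\}$ onto $\{u_\tau F^nu_tq:|\tau|<1\}$. By compactness, the length of the latter arc is bounded away from $0$ and $\infty$. Bounded distortion along $W^u$ therefore gives
\[
\ell_q(I_n(t))\asymp\|DF^n|_{E^u(u_tq)}\|^{-1},
\]
with constants independent of $q,t,n$. For $t\in T$, the right hand sides for $q=o$ and $q=p$ agree up to a uniformly bounded factor, by \eqref{e:contract} and H\"older continuity of $\ln\|DF|_{E^u}\|$. So there is a constant $C$ with $\ell_o(I_n(t))\le C\ell_p(I_n(t))$ for all $t\in T$ and $n\ge0$.

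Given an open set $O\supset T$, cover $T$ by finitely many intervals $I_n(t)\subset O$ with $t\in T$. In a minimal subcover no point lies in three intervals. Hence $\ell_o(T)\le2C\ell_p(O)$, and taking the infimum over $O$ gives $\ell_o(T)\le2C\ell_p(T)$.
\end{proof}

The next lemma is the only place where (H2) and (H3) enter. It will give both ergodicity and the number of atoms.

\begin{Lemma}\label{l:key}
Let $Y$ be an $F$-invariant Borel set with $m(Y)=1$. There are a strong unstable leaf $W$ and a set $Y'\subset Y$ of full measure with the following property. If $p,q\in Y'$ lie on one center leaf, then for some $t\in\R$ and $n\ge0$ we have $u_tp\in Y$, and $F^nu_tp$ and $F^nu_tq$ are asymptotic to the same point of $W\cap Y$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $Y'$ consist of the points $p\in Y$ for which $W^u(p)\setminus Y$ has zero length and $W^u(p)$ misses the curve $W^s(Q)$. This curve has zero area in the transversal $W^{sc}(Q)$, so $m(Y')=1$ by (F2). Since $m(\Lambda\cap Y)>0$, (F2) also provides a strong unstable leaf $W$ that meets $\Lambda\cap Y$ in positive length. Let $o\in W$ be a density point of this intersection.

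\smallskip
\noindent\emph{Step 2.} Let $p,q\in Y'$ with $\Pi p=\Pi q$. We claim that for some $n\ge0$ and $\sigma\in\R$,
\begin{align}\label{e:disc}
p'=u_\sigma F^np\quad\text{and}\quad q'=u_\sigma F^nq\quad\text{both lie in }W^{sc}_r(o).
\end{align}
The unstable line through $\Pi p$ meets the stable line through $\Pi P$, say at $\Pi p+t_0v$. Each of $u_{t_0}p$ and $u_{t_0}q$ then lies on the strong stable leaf of a point of $W^c(P)$. By the choice of $Y'$, that point is not $Q$. So both orbits converge to $P$, by (H2).

By (H3) there is $t_1$ with $P'=u_{t_1}P\in W^{sc}_r(o)$. The points $p_n=u_{t_1}F^nu_{t_0}p$ and $q_n=u_{t_1}F^nu_{t_0}q$ share a center leaf and converge to $P'$. Choose $\varepsilon_n\to0$ so that $\Pi p_n+\varepsilon_nv$ lies on the local stable segment of $\Pi P'$. Then $u_{\varepsilon_n}p_n$ and $u_{\varepsilon_n}q_n$ converge to $P'$ within the leaf $W^{sc}(P')$. For large $n$ they lie in the open disc $W^{sc}_r(o)$. In view of \eqref{e:flow}, this is \eqref{e:disc}.

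\smallskip
\noindent\emph{Step 3.} The flow permutes center stable leaves, and their plaques vary continuously in the $C^1$ topology. So there is $\delta>0$ with $u_\tau p',u_\tau q'\in W^{sc}_r(u_\tau o)$ for $|\tau|\le\delta$. By the choice of $o$, there is a compact set $T\subset[-\delta,\delta]$ with $\ell_o(T)>0$ and $u_\tau o\in\Lambda\cap Y$ for all $\tau\in T$. Lemma~\ref{l:length} gives $\ell_{p'}(T)>0$. Almost every point of $W^u(p')=F^nW^u(p)$ belongs to $Y$, so $u_\tau p'\in Y$ for some $\tau\in T$. By \eqref{e:contract}, both $u_\tau p'$ and $u_\tau q'$ are asymptotic to $u_\tau o\in W\cap Y$. Take $t=\lambda^{-n}(\sigma+\tau)$.
\end{proof}

\begin{Proposition}\label{p:delta}
The map $F$ is ergodic, its center exponent is negative, and the disintegrations of $m$ along center leaves are delta measures.
\end{Proposition}

\begin{proof}
\emph{Step 1: ergodicity.} Let $\psi:M\to\R$ be continuous. Let $Y$ be the set where its forward and backward Birkhoff averages exist and have a common value $\bar\psi$. The function $\bar\psi$ is invariant. It takes the same value at two points of $Y$ if they are asymptotic or lie on one strong unstable leaf. Lemma~\ref{l:key} with $q=p$ shows that for every $p\in Y'$, the number
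\[
\bar\psi(p)=\bar\psi(u_tp)=\bar\psi(F^nu_tp)
\]
equals the constant value of $\bar\psi$ on $W\cap Y$. So $F$ is ergodic, and its center exponent is $\int\ln\|DF|_{E^c}\|\,dm\le\int J\,dm<0$ almost everywhere.

\smallskip
\noindent\emph{Step 2: there are finitely many atoms, and no two are asymptotic.} Let $\nu=\Pi_*m$, which is ergodic for $A$. Write $m=\int\mu_w\,d\nu(w)$ for the disintegration along the fibers. By uniqueness, $F_*\mu_w=\mu_{Aw}$ almost everywhere. So the probability measure $\int\mu_w\times\mu_w\,d\nu(w)$ is invariant under $F\times F$. By Poincar\'e recurrence almost every pair $(p,q)$ is recurrent, and a recurrent pair with $p\ne q$ is not asymptotic.

With \eqref{e:contract}, this gives $\mu_{\Pi p}(W^{sc}_r(p)\setminus\{p\})=0$ for almost all $p\in\Lambda$. Almost every $p$ lies in the support of $\mu_{\Pi p}$, so almost every $p\in\Lambda$ is an atom of $\mu_{\Pi p}$. By ergodicity, the invariant function $p\mapsto\mu_{\Pi p}(\{p\})$ equals a positive constant almost everywhere. Hence there is $k\geq 1$ such that, for almost all $w$, the measure $\mu_w$ is equidistributed on a set $S_w$ of $k$ points. No two of these points are asymptotic, and $F(S_w)=S_{Aw}$. Note that any set of full $m$-measure contains $S_w$ for almost all $w$.

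\smallskip
\noindent\emph{Step 3: the flow takes atoms to atoms.} By Lusin's theorem there is a compact set $K\subset\T^2$ with $\nu(K)>1-\frac12m(\Lambda)$ on which $w\mapsto S_w$ is continuous in the Hausdorff metric. By Birkhoff's theorem there is an $A$-invariant Borel set $G$ with $\nu(G)=1$ such that, for $w\in G$,
\begin{itemize}
\item $S_w$ has the properties from Step 2;
\item the backward orbit of $w$ visits $K$ with frequency $\nu(K)$;
\item the backward orbit of each point of $S_w$ visits $\Lambda$ with frequency $m(\Lambda)$.
\end{itemize}
We claim that
\begin{align}\label{e:slide}
u_tS_w&=S_{w'}\qquad\text{whenever }w\in G\text{ and }w'=w+tv\in G.
\end{align}
Let $p\in S_w$ and put $S'=u_{-t}S_{w'}\subset W^c(p)$. Since $m(\Lambda)>2(1-\nu(K))$, there are infinitely many $n\geq 0$ with
\[
F^{-n}p\in\Lambda,\qquad A^{-n}w\in K,\qquad A^{-n}w'\in K .
\]
Along these $n$ the Hausdorff distance between $S_{A^{-n}w}$ and $S_{A^{-n}w'}$ tends to zero, because $d(A^{-n}w,A^{-n}w')\to0$. So the distance from $F^{-n}p$ to the set $F^{-n}S'=u_{-t\lambda^{-n}}S_{A^{-n}w'}$ tends to zero as well. This set lies in the center leaf of $F^{-n}p$, so it eventually meets $W^{sc}_r(F^{-n}p)$. By \eqref{e:contract}, $d(p,S')\le re^{-\alpha n}$ for infinitely many $n$, and thus $p\in S'$. Both $S_w$ and $S'$ have $k$ points, so \eqref{e:slide} follows.

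\smallskip
\noindent\emph{Step 4: there is one atom.} Apply Lemma~\ref{l:key} to $Y=\Pi^{-1}(G)$, and choose $w\in G$ with $S_w\subset Y'$. For $p,q\in S_w$, the lemma gives $t$ such that $w+tv\in G$ and $u_tp$, $u_tq$ are asymptotic. By \eqref{e:slide}, both points belong to $S_{w+tv}$. By Step 2 they coincide. Hence $p=q$, and $k=1$. The invariant set $\bigcup_{w\in G}S_w$ has full measure and meets each center leaf over $G$ in one point.
\end{proof}

Lemma~\ref{l:robust} and Proposition~\ref{p:delta} prove Theorem~\ref{t:general}. Apply that theorem with $F_0$ a map $F_{a,b}$ from Lemma~\ref{l:family}. A small $C^1$ neighborhood of this map, written in the coordinates $(w,z-x)$, is the set $\mathcal U$ of Theorem~\ref{t:open}. The same neighborhood contains $F_{a',b'}$ for all $(a',b')$ near $(a,b)$, which proves Theorem~\ref{t:family}.

\end{document}
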